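\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Circle Actions on Exotic Spheres up to Dimension Thirty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homotopy sphere of dimension $10\le n\le 30$ admits an effective smooth circle action with fixed points. In this range, this answers a question of W.-C.~Hsiang and W.-Y.~Hsiang, and its analogue for cyclic groups of prime order.
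\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1968 W.-C.~Hsiang and W.-Y.~Hsiang asked whether every exotic sphere admits an effective smooth circle action \cite{HH}. Schultz restated the problem in \cite{S85}, and asked the same question for the cyclic group of order $p$, for every prime $p$. Both questions are still open \cite{KQW}. We do not settle them in all dimensions. We answer both of them for every homotopy sphere of dimension $10\le n\le 30$.

\subsection*{\emph{Symmetries of exotic spheres}}
Homotopy spheres that bound parallelizable manifolds are Brieskorn varieties \cite{Bri}, and so have many symmetries. For the other spheres the known results mostly concern particular classes. Bredon \cite{Bre}, Schultz \cite{S75} and Joseph \cite{Jo} found circle actions on certain spheres of dimensions $8j+1$ and $8j+2$. Schultz treated all spheres of dimensions $8$ and $10$ \cite{S72}. Mahowald invariants give further examples, by work of Schultz \cite{S85}, Quigley \cite{Q} and Botvinnik--Quigley \cite{BQ}. Bauer--Quigley construct infinite families with free actions \cite{BaQ}.

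For groups of prime order $p\ge5$, Kuhn--Quigley--Wang recently obtained actions on all exotic spheres of dimension less than $2p^3-2p^2+2p-5$. They also analyse the case $p=3$ up to dimension $20$ \cite{KQW}.

Finding circle actions on all spheres of a given dimension raises two further difficulties. The first is that an equivariant connected sum requires equal tangent representations. It is therefore not enough to treat generators separately, or one prime at a time. The second is the class $\bar\kappa$ in dimension $20$. As far as we know, no earlier construction reaches it.

\subsection*{\emph{Thickenings}}
Let $L^w$ be the two-dimensional representation of the circle of weight $w$, and let $L=L^1$. We start from a homotopy sphere $F$ with a circle action. We then try to complete $F\times D(mL)$ to a larger homotopy sphere by adding free orbits. The obstruction lies in the stable cohomotopy of a Thom space over $\CP^{m-1}$. When it vanishes, the class of the new sphere can be read off over $\CP^m$.

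The ingredients are classical. Surgery on the complement of an invariant sphere is due to Browder \cite{Br1}. Knot invariants, and actions with several orbit types, were developed by Becker--Schultz \cite{BS} and Schultz \cite{S81}. Stolz \cite{St} and Botvinnik--Quigley \cite{BQ} use framed bordism in the same way when $F$ is the fixed set. We let the circle act non-trivially on $F$, so that the construction can be iterated.

\subsection*{\emph{Main theorems}}

\begin{main}[Theorems \ref{even} and \ref{odd}]\label{A}
Every homotopy sphere of dimension $10\le n\le30$ admits an effective smooth circle action with fixed points. In particular, it admits an effective smooth action of every finite cyclic group.
\end{main}

The main case is dimension $20$, where the group of homotopy spheres is cyclic of order $24$.

\begin{main}[Theorem \ref{twenty}]\label{B}
Let $N$ be a sufficiently large power of $2$. Every homotopy $20$-sphere admits a smooth circle action having a fixed point with tangent representation
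$$4L\oplus 3L^2\oplus L^4\oplus L^{2N}\oplus\R^2 .$$
\end{main}

The proof of Theorem \ref{B} starts from the Lie group $G_2$, which represents $\kappa\in\pi_{14}$. From it we obtain a circle action on a homotopy $12$-sphere whose obstruction class has leading term $\kappa$. We run this action at double speed. The leading term then vanishes, and the first surviving term is the Toda bracket $\langle\kappa,2,\eta,\nu\rangle$, which contains $\bar\kappa$.

Section \ref{sec:thick} contains the geometric construction. Sections \ref{sec:knots}--\ref{sec:even} apply it in even dimensions. Odd dimensions are treated in Section \ref{sec:odd}.

\section{Preliminaries}

We write $\T$ for the circle group and $\pi_n$ for the $n$-th stable stem. Manifolds and actions are smooth. Maps of Thom spaces are stable maps. The sign of a framed bordism class will never matter, since we can reverse orientations.

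\subsection{Homotopy spheres and stable stems}\label{stems}
Let $\Theta_n$ be the group of homotopy $n$-spheres, $n\ge5$. By Kervaire--Milnor \cite{KM}, the Pontryagin--Thom map $\Theta_n\to\coker J_n\subset\pi_n(G/O)$ has kernel $bP_{n+1}$, which vanishes for even $n$. Its image consists of the classes of Kervaire invariant zero.

We use the following standard computations \cite{To,MT,Ra,Is}. Here $\nu$ and $\sigma$ generate $\pi_3=\Z/24$ and $\pi_7=\Z/240$, and $\alpha_1,\beta_1,\beta_2$ are $3$-primary. The group $\coker J_n$ vanishes for $n=11,12,27$. For the other $n$ between $11$ and $30$ it has the following generators.
$$
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
13&\nu\beta_1&19&\bar\sigma&25&\mu_{25}\\
14&\kappa,\ \sigma^2&20&\bar\kappa,\ \beta_1^2&26&\eta\mu_{25},\ \nu^2\bar\kappa,\ \beta_2\\
15&\eta\kappa&21&\eta\bar\kappa,\ \nu\nu^*&28&\varepsilon\bar\kappa\\
16&\eta^*&22&\eta^2\bar\kappa,\ \nu\bar\sigma&29&\nu\beta_2\\
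17&\eta\eta^*,\ \nu\kappa,\ \mu_{17}&23&\nu\bar\kappa,\ \nu\beta_1^2,\ \sigma\eta^*&30&\beta_1^3,\ \theta_4\\
18&\nu^*,\ \eta\mu_{17}&24&\eta\sigma\eta^*&&
\end{array}
$$
The classes $\sigma^2$ and $\theta_4$ have Kervaire invariant one. The groups $\Theta_{14}$ and $\Theta_{30}$ are generated by the spheres with classes $\kappa$ and $\beta_1^3$. We also use these facts.
\begin{itemize}
\item $\pi_4=\pi_5=\pi_{12}=0$, $\pi_{14}\cong\pi_{16}\cong(\Z/2)^2$, $\pi_{18}\cong\Z/8\oplus\Z/2$ and $\pi_{20}\cong\Z/24$.
\item $\sigma\nu=2\sigma^2=\eta\sigma^2=0$, $\nu^2\ne0$, $\eta\kappa\neq0$, $\varepsilon=\bar\nu+\eta\sigma$ and $4\nu^*=\eta^2\eta^*$.
\item Multiplication by $\eta$ is injective on $\pi_{16}$, and the image of $J$ in $\pi_{16}$ is $\eta\pi_{15}$.
\item The images of $\pi_6(S^3)\to\pi_3$ and $\pi_{14}(S^7)\to\pi_7$ are $2\pi_3$ and $2\pi_7$.
\item Up to sign, and with zero indeterminacy,
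$$\bar\nu=\langle\nu,\eta,\nu\rangle,\quad \nu^*=\langle\sigma,2\sigma,\nu\rangle,\quad\bar\sigma=\langle\sigma,\eta\sigma,\nu\rangle,\quad\beta_1=\langle\alpha_1,\alpha_1,\alpha_1\rangle .$$
\item The bracket $\langle\kappa,2,\eta,\nu\rangle$ contains an odd multiple of $\bar\kappa$.
\end{itemize}

\subsection{Framed actions and Borel classes}
Let $W$ be a real representation of $\T$. A \emph{$W$-framing} of a $\T$-manifold $M$ is an equivariant isomorphism $TM\oplus\R^i\cong M\times(W\oplus\R^j)$, for some $i,j$. Bordisms of $W$-framed manifolds are understood to be equivariant and $W$-framed. A closed $W$-framed manifold has an underlying class $[M]\in\pi_*$. The sphere $S^W$ is framed as the boundary of $D(W\oplus\R)$. For a free action, bundles descend to the orbit space $\overline M$, so common summands can be cancelled from a framing.

Let $k=\dim W$. Let $E_m(W)$ be the Thom space of the bundle over $\CP^m$ associated to $W$. It has one cell in each dimension $k,k+2,\dots,k+2m$, and
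$$E_m(W)/S^k=E_{m-1}(W\oplus L).$$
We write $U$ for Thom classes and $x$ for the generator of $H^2(\CP^m)$. We write $q$ for the map collapsing a complex onto its top cell.

Let $F$ be a closed $W$-framed $k$-manifold. The fibrewise Pontryagin--Thom construction on the bundle $F\times_\T S((m+1)L)\to\CP^m$ gives the \emph{Borel class}
$$b_m(F)\colon E_m(W)\longrightarrow S^0 .$$
It is additive and bordism invariant, and it restricts to $[F]$ on the bottom cell. By naturality of the construction it has two further properties.
\begin{enumerate}
\item[(B1)] If the action is run at double speed, the Borel class is pulled back along the self-map of $\CP^m$ classifying $L^2$.
\item[(B2)] Let $Z$ be free and $(W\oplus L)$-framed. If $Z'$ is the transverse zero set of an equivariant map $Z\to L$, then $b_m(Z')$ is the restriction of $b_m(Z)$ along $E_m(W)\subset E_m(W\oplus L)$.
\end{enumerate}

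By Atiyah duality, $[E_m(W),S^0]$ is the bordism group of closed $(W\oplus(m+1)L)$-framed manifolds of dimension $k+2m+1$ with an equivariant map to $S((m+1)L)$. The class $b_m(F)$ is represented by the projection from $F\times S((m+1)L)$. If a framed manifold $X$ represents $a\in\pi_{k+2m}$, then $q^*a$ is represented by $X\times\T$, mapped onto one orbit. We set
$$I_m(W)=\{a\in\pi_* : q^*a=0\text{ in the stable cohomotopy of }E_m(W)\}.$$
This is an ideal of $\pi_*$, and it does not depend on the trivial summand of $W$.

\subsection{Free actions}\label{free}
Let $\dim V=n$. Let $Y(V)$ be the Thom spectrum of $-V$ over $\CP^\infty$, shifted so that its bottom cell is $S^0$. Then $\pi_{n-1}Y(V)$ is the bordism group of closed free $V$-framed $n$-manifolds. The cofibre sequence
$$S^0\to Y(V\oplus L)\to\Sigma^2Y(V)$$
has the circle transfer $Z\mapsto[Z]$ as its boundary map. So the classes of these manifolds form the group
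$$T(V)=\ker\big(\pi_n\to\pi_nY(V\oplus L)\big).$$

\begin{lemma}\label{weights}
Let $p$ be a prime. For large $i$, replacing a trivial summand $\R^2$ of $V$ by $L^{p^i}$ does not change the $p$-primary part of $T(V)$.
\end{lemma}
\begin{proof}
Only a finite skeleton $\CP^j$ matters. The classes $L^{p^i}-1$ tend to zero $p$-adically in $K(\CP^j)$, and $J(\CP^j)$ is finite. Hence $L^{p^i}$ is $p$-locally stably fibre homotopy trivial over $\CP^j$ for large $i$.
\end{proof}

\section{Surgery on thickenings}\label{sec:thick}

In this section $V=W\oplus mL$, where $m\ge2$ and $k=\dim W\geq 2$ is even. We put $n=k+2m$. A \emph{$W$-sphere} is a $W$-framed homotopy $k$-sphere with a fixed point. Its tangent representation at a fixed point is $W$. The action on a $V$-sphere is effective, because $V$ contains $L$.

\begin{definition}
Let $Z_0$ be a closed $W$-framed $k$-manifold. An \emph{$m$-thickening} of $Z_0$ is a closed $V$-framed manifold
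$$Z=\big(Z_0\times D(mL)\big)\cup P$$
such that the projection $\partial P=Z_0\times S(mL)\to S(mL)$ extends equivariantly over $P$.
\end{definition}

For example, a closed free $V$-framed manifold is an $m$-thickening of the zero set of a generic equivariant map to $mL$.

\begin{lemma}\label{exist}
If $b_m(Z_0)=q^*a$, then $Z_0$ has an $m$-thickening $Z$ with $[Z]=a$.
\end{lemma}
\begin{proof}
Let $X$ represent $a$. By hypothesis there is a bordism $Q$ from $Z_0\times S(mL\oplus L)$ to $X\times\T$, with an equivariant map $(\varphi,\ell)\colon Q\to S(mL\oplus L)$. We may assume that $X\times\T$ maps onto $0\times S(L)$. The action on $Q$ is free, so we may also assume that $\ell$ is transverse to $0$.

The manifold $P=\ell^{-1}(0)$ has boundary $Z_0\times S(mL)$, and $\varphi$ maps it to $S(mL)$. It therefore defines a thickening $Z$. By equivariance, $\ell/|\ell|$ is a submersion away from $P$. So $\ell^{-1}([0,\infty))$ is a framed manifold with corners. Its boundary consists of $X$, of $P$, and of the product of $Z_0$ with a hemisphere, which we identify with $D(mL)$. This is a framed bordism from $Z$ to $X$.
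\end{proof}

\begin{proposition}\label{surgery}
Let $F$ be a $W$-sphere, and let $M=(F\times D(mL))\cup P$ be a closed $V$-framed manifold. Suppose that there is an equivariant map $s\colon P\to S(mL)$, with arbitrary boundary values. Then $M$ is bordant to a $V$-sphere.
\end{proposition}
\begin{proof}
Over a fixed point of $F$, the map $s$ is an equivariant self-map of $S(mL)$. It therefore has degree one. Hence
$$(\mathrm{pr}_F,s)\colon F\times S(mL)\to F\times S(mL)$$
is a homotopy equivalence. It follows that the homotopy fibre of $\bar s\colon\partial\overline P\to\CP^{m-1}$ is a $k$-sphere. Let $C$ be the mapping cylinder of this map. By the Thom isomorphism, $(C,\partial\overline P)$ is a simply connected Poincar\'e pair of dimension $n-1$.

The map $\bar s$ gives a map $(\overline P,\partial\overline P)\to(C,\partial\overline P)$ which is the identity on the boundary, and so has degree one. The $V$-framing makes it a normal map. As $n-1\ge5$ is odd, there is no surgery obstruction \cite{Br2}. So the map is normally bordant, relative to the boundary, to a homotopy equivalence.

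Pulling back the Hopf bundle, we get a $V$-framed bordism from $P$ to a manifold $P'$ on which $s|_{\partial P}$ extends to a homotopy equivalence $P'\to S(mL)$. The manifold $(F\times D(mL))\cup P'$ is then homotopy equivalent to the join $F*S(mL)$.
\end{proof}

The freedom in the boundary values of $s$ is the knot invariant of \cite{BS,S81}. We record it by means of a manifold.

\begin{definition}
Let $F$ be a $W$-sphere. Let
$$H\colon F\times S(mL)\times[0,1]\to mL$$
be an equivariant map, transverse to $0$, with $H(p,u,0)\ne0$ and $H(p,u,1)=u$. The zero set of $H$ is a closed free $W$-framed $k$-manifold. We call it a \emph{knot manifold} for $(F,m)$.
\end{definition}

The empty set is a knot manifold. A knot manifold for $(F,m)$ is also one for $(F,m+1)$: use $(|u|H(p,u/|u|,t),v)$ for $(u,v)\in S(mL\oplus L)$, smoothed near $u=0$.

\begin{theorem}\label{thick}
Let $F$ be a $W$-sphere and $K$ a knot manifold for $(F,m)$. Suppose that $Z_0$ is bordant to $F\sqcup(-K)$. Then every $m$-thickening of $Z_0$ is bordant to a $V$-sphere. In particular:
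\begin{enumerate}
\item if $b_m(Z_0)=q^*a$, then $a$ is the class of a $V$-sphere;
\item every element of $I_m(W)\cap\pi_n$ is the class of a $V$-sphere.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z$ be a thickening of $Z_0$, and let $B$ be a bordism from $Z_0$ to $Z_1$. Attaching $B\times D(mL)$ to $Z\times[0,1]$ gives a bordism from $Z$ to a thickening of $Z_1$. So we may assume that $Z_0=F\sqcup(-K)$.

Let $\varphi\colon Z\to mL$ be the projection on $Z_0\times D(mL)$, extended without zeros over the rest of $Z$. Write $F\times D(mL)$ as the union of a smaller tube and a collar $F\times S(mL)\times[0,1]$. Replace $\varphi$ by $H$ on the collar. Outside the smaller tube the new map has zero set $K\sqcup(-K)$. We remove these zeros by the same attachment, with $B=K\times[0,1]$. Proposition \ref{surgery} now applies.

Statement (1) follows from Lemma \ref{exist}. Statement (2) is the case $Z_0=F=S^W$, where the Borel class is zero.
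\end{proof}

\begin{proposition}\label{gap}
If $k\le 2m-2$, every element of $T(V)$ is the class of a $V$-sphere.
\end{proposition}
\begin{proof}
Let $Z$ be closed, free and $V$-framed. Put $P=(D(W\oplus\R)\times S(mL))\sqcup Z$. Then $\dim\overline P=2r+1$, where $r=m-1+k/2\ge k$. By surgery below the middle dimension we make the classifying map $\overline P\to\CP^\infty$ $r$-connected.

Both $\overline P$ and $\partial\overline P$ now map isomorphically onto the homology of $\CP^\infty$ in degrees less than $k$. So $H_i(\overline P,\partial\overline P)=0$ for $i<k$. By duality, $H^j(\overline P;A)=0$ for $j\ge2m$ and all coefficients $A$. Hence the sphere bundle of $mL$ over $\overline P$ has a section. Apply Proposition \ref{surgery} with $F=S^W$.
\end{proof}

\section{Knots and dimensions fourteen to eighteen}\label{sec:knots}

\subsection{Elements of the ideals $I_m(W)$}
For $W=\bigoplus L^{w_i}\oplus\R^j$ we put $Q(W)=\sum w_i^2$. The group $\widetilde{KO}(\CP^3)$ is infinite cyclic, generated by $L$ and detected by $p_1$. So $W$ is stably isomorphic to $Q(W)L$ over $\CP^3$. Moreover $J(\CP^3)=\Z/24$ \cite{AW}.

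\begin{lemma}\label{complex}
Localize at $2$, and suppose that $Q(W)\equiv4\pmod 8$. There is a map
$$E_4(W)/S^k\longrightarrow C=S^{k+2}\cup_\eta e^{k+4}\cup_\nu e^{k+8}$$
of odd degree on these three cells. Every map $E_4(W)/S^k\to S^{k+2}$ factors through it.
\end{lemma}
\begin{proof}
We have $Q(W\oplus L)\equiv-3\pmod 8$. So $E_3(W\oplus L)$ is a shift of the Thom spectrum of $-3L$ over $\CP^3$. Over $\CP^2$ this bundle is the stable normal bundle, so the $(k+6)$-cell is attached trivially. Let $C$ be the cofibre of the resulting map from $S^{k+6}$. Its attaching maps are as stated, because $\Sq^2U=Ux$ and $\Sq^4(Ux)=Ux^3$ for the bundle $-3L$. The last claim holds because $\pi_4=0$.
\end{proof}

\begin{lemma}\label{ideal}
\leavevmode
\begin{enumerate}
\item $\eta,\nu,\bar\sigma\in I_4(0)$ and $\eta,3\nu\in I_8(0)$.
\item $\varepsilon\in I_4(L^2)$.
\item If $Q(W)\equiv2\pmod3$, then $\beta_1\in I_4(W)$.
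\end{enumerate}
\end{lemma}
\begin{proof}
In any complex, $q^*a=0$ if $a$ is the composite of the attaching map of the top cell with a map defined on the lower cells.

(1) For even $m$, the top cell of $\CP^m$ is attached to the preceding one by $\eta$. The projection $\CP^{2j}\to\HP^j$ has degree $\pm1$. The top cell of $\HP^j$ is attached to the preceding one by $(j-1)\nu$. This proves the claims about $\eta$ and $\nu$.

Stably, the $6$-cell of $\CP^4$ is attached to the $2$-cell alone, by a multiple of $\nu$. Since $\sigma\nu=0$, the map $\sigma\colon S^2\to S^{-5}$ extends over $S^2\cup e^6$. Pushing out along this extension gives a map $\CP^4\to S^{-5}\cup_{\eta\sigma}e^4\cup e^8$ of degree one on the top cell. That cell is attached to $e^4$ by an odd multiple of $\nu$. Hence $q^*$ kills $\langle\sigma,\eta\sigma,\nu\rangle=\bar\sigma$.

(2) In the complex $C$ of Lemma \ref{complex}, $q^*$ kills $\langle\nu,\eta,\nu\rangle=\bar\nu$. Also $\eta\in I_4(L^2)$, since $\Sq^2(Ux^3)=Ux^4$. Now use $\varepsilon=\bar\nu+\eta\sigma$.

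(3) Localize at $3$. The cells of dimensions $k,k+4,k+8$ form a wedge summand, because $\pi_1$ and $\pi_5$ vanish. We have $P^1U=2Ux^2$ and $P^1(Ux^2)=Ux^4$. So both attaching maps are $\pm\alpha_1$, and $q^*$ kills $\langle\alpha_1,\alpha_1,\alpha_1\rangle$.
\end{proof}

\subsection{Dimensions sixteen and eighteen}
Let $\Gamma$ be $\T$ or $Sp(1)$, with its left-invariant framing. Let $\T\subset\Gamma$ act by left translation. The Borel class of $\Gamma$ is given by the transfer
$$\tau_{\mathbb C}\colon\Sigma\CP^4_+\to S^0\qquad\text{or}\qquad\tau_{\mathbb H}\colon\Sigma^3\HP^2_+\to S^0,$$
pulled back to $\CP^4$ in the second case. Up to suspension, the cofibre of each transfer is the Thom spectrum of minus the tautological bundle. In both cofibres $\Sq^8$ is non-zero on the bottom class. We write $\bar\tau$ for the restriction of a transfer to the reduced summand.

\begin{lemma}\label{knot}
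Let $k=7+\dim\Gamma$. Every class in $2\pi_7$ is represented by a framed manifold $Y$ such that $Y\times\Gamma$ is a knot manifold for $(S^k,4)$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts freely on $S^k\times S(4L)=S^k\times S^7$. Choose a slice $D\cong D^{14}$ and a point $e\in S^7$. Choose a map $A\colon D\to SO(8)$ with $A(p,u)e=u$. Represent the given class by $f\colon(D,\partial D)\to(S^7,e)$, with $-e$ a regular value.

Define $h=Af$ on $D$, and extend it $\Gamma$-equivariantly. Put $h(p,u)=u$ outside $\Gamma\cdot D$. The zero set of $H=(1-t)h+tu$ is $f^{-1}(-e)\times\Gamma$. Its framing is $\Gamma$-invariant. Since $D$ is contractible, the framing induced on $Y=f^{-1}(-e)$ is the Pontryagin--Thom framing, up to sign.
\end{proof}

\begin{proposition}\label{sixteen}
Every homotopy sphere of dimension $16$ or $18$ admits an effective circle action with fixed points. Moreover $\sigma\eta^*\in I_4(0)$.
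\end{proposition}
\begin{proof}
By Lemma \ref{knot} and Theorem \ref{thick}, we have to compute $2\sigma\tau_{\mathbb C}$ and $2\sigma\tau_{\mathbb H}$. Both vanish on the summand given by the base point. The stems involved have no odd torsion, so we localize at $2$.

On the bottom cell of $\HP^2=S^4\cup_\nu e^8$, the map $\bar\tau_{\mathbb H}$ is $c\sigma$ with $c$ odd. So $2\sigma\bar\tau_{\mathbb H}=q^*a$, where
$$a\in\langle2\sigma,c\sigma,\nu\rangle\subset\langle\sigma,2c\sigma,\nu\rangle=\{\pm c\nu^*\}.$$
Also $\eta\mu_{17}\in I_4(0)$. So both generators of $\pi_{18}$ are classes of $(4L\oplus\R^{10})$-spheres. Connected sums at fixed points give all of $\Theta_{18}$.

The map $\sigma\bar\tau_{\mathbb C}$ vanishes on $\CP^2$, because $\sigma\nu=0$ and $\pi_{12}=0$. It therefore factors through a map
$$g\colon\Sigma^8(\CP^4/\CP^2)=S^{14}\cup_\eta e^{16}\to S^0 .$$
The class $x^3$ spans a summand of $\widetilde H^*(\CP^3;\Z/2)$ over the Steenrod algebra. In the Adams spectral sequence, $\bar\tau_{\mathbb C}$ has component $h_3$ on this summand. So $\sigma\bar\tau_{\mathbb C}$ has component $h_3^2\neq0$. No differential hits it, as $\Ext^0$ vanishes in the adjacent stem. Thus $g|_{S^{14}}$ is non-zero. It is killed by $\eta$, so it equals $\sigma^2$.

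It follows that $2g=q^*a$ for some $a\in\pi_{16}$. We claim that $2g\ne0$. The map $g$ has Adams filtration $2$, and $h_0$ times its class restricts to $h_0h_3^2\ne0$ on the bottom cell. A differential hitting this product would start in filtration at most $1$. The only candidate is $h_4$ on the bottom cell. That class does not extend over the top cell, because $h_1h_4\ne0$. This proves the claim.

Hence $a\notin\eta\pi_{15}$, so $a\equiv\eta^*$ modulo $\eta\pi_{15}$. We obtain $2\sigma\tau_{\mathbb C}=q^*\eta^*$, which settles dimension $16$. Finally $q^*(\sigma\eta^*)=2\sigma^2\tau_{\mathbb C}=0$.
\end{proof}

\subsection{The class $\kappa$}
Wood proved that $G_2$, with its left-invariant framing, represents $\kappa$ \cite{Wo}. Let $\T$ act on $G_2$ by right translation through the coroot of a long root. This action is free, and the left-invariant framing is a $\mathfrak g_2$-framing for the adjoint action. Here $\mathfrak g_2=4L\oplus L^2\oplus\R^4$.

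By Lemma \ref{weights}, for every sufficiently large power $N\ge4$ of $2$ we have $\kappa\in T(W_0\oplus4L)$, where
$$W_0=L^2\oplus L^N\oplus\R^2 .$$
Fix a closed free $(W_0\oplus4L)$-framed manifold $Z$ with $[Z]=\kappa$. Let $Z'\subset Z$ be the zero set of a generic equivariant map to $L$.

\begin{proposition}\label{kappa}
The manifold $Z$ is bordant to a $(W_0\oplus4L)$-sphere. The manifold $Z'$ is bordant to a $(W_0\oplus3L)$-sphere.
\end{proposition}
\begin{proof}
Let $Z_0\subset Z'$ be the zero set of a generic equivariant map to $3L$. Then $Z'$ is a $3$-thickening of $Z_0$, and $Z$ is a $4$-thickening of $Z_0$. By Theorem \ref{thick}, it suffices to show that $-Z_0$ is bordant to a knot manifold for $(S^{W_0},2)$.

The class of $-Z_0$ lies in $\pi_5Y(W_0)$. The Stiefel--Whitney classes of $W_0$ vanish. So the $2$-cell of $Y(W_0)$ is attached trivially, and the $4$-cell is attached to the $2$-cell by $\eta$. Since $\pi_5=0$ and $\eta^2\neq 0$, every element of $\pi_5Y(W_0)$ comes from $\pi_3$ on the $2$-cell. Thus $-Z_0$ is bordant to $Y\times S(2L)$ for a framed $3$-manifold $Y$. The choice of $W_0$-framing on $S(2L)$ does not matter, because $\eta^2\pi_3=0$.

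The class $[S(2L)]$ is an odd multiple of $\nu$, because $\Sq^4U\ne0$ in $Y(W_0\oplus L)$. On the other hand $[Z_0]=0$, since $Z_0$ is the zero set of a map $Z'\to\R^6$. As $\nu^2\ne0$, we get $[Y]\in2\pi_3$. So we may take $Y=f^{-1}(-1)$ for a map $f\colon S^6\to S^3$.

Identify $S(2L)$ with the unit quaternions, with $\T$ acting on the left. The bundle $W_0$ is trivial over $\CP^1$. A trivialization gives an invariant map $r\colon S^{W_0}\times S(2L)\to S^6$. The zero set of
$$H(p,u,t)=(1-t)\,u\cdot f(r(p,u))+tu$$
is $Y\times S(2L)$ with a product framing. We replace $f$ by its negative in $\pi_6(S^3)$ if the orientation requires it.
\end{proof}

\section{Dimension twenty}

\begin{lemma}\label{bracket}
Localize at $2$, and let $C=S^{14}\cup_\eta e^{16}\cup_\nu e^{20}$. Suppose that $d\colon C\to S^{14}$ has degree $2$ on the bottom cell. Then $\kappa\circ d=q^*(c\bar\kappa)$ for some odd $c$.
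\end{lemma}
\begin{proof}
For some such pair $(C,d)$, this is the statement that $\langle\kappa,2,\eta,\nu\rangle$ contains an odd multiple of $\bar\kappa$. We show that the pair is unique.

The complex $C$ is unique because $\pi_5=0$. Two choices of $d$ differ by a map on $C/S^{14}=S^{16}\cup_\nu e^{20}$. Since $\pi_6=\nu\pi_3$, such a map is determined by its restriction to $S^{16}$. So the only non-zero one is the connecting map $C/S^{14}\to S^{15}$ followed by $\eta$. This map vanishes on $C$.
\end{proof}

\begin{theorem}\label{twenty}
Let $W=3L^2\oplus L^4\oplus L^{2N}\oplus\R^2$. Every homotopy $20$-sphere admits a circle action having a fixed point with tangent representation $W\oplus4L$.
\end{theorem}
\begin{proof}
Take the $(W_0\oplus3L)$-sphere of Proposition \ref{kappa}, and run its action at double speed. The result is a $W$-sphere $F$ of dimension $12$. We show that $b_4(F)=q^*a$ for a generator $a$ of $\pi_{20}$. The theorem then follows from Theorem \ref{thick}, with $K$ empty, by taking connected sums at fixed points.

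We first work at the prime $2$. Put $V_0=W_0\oplus4L$. By (B1) and (B2), $b_4(F)=b_4(Z)\circ j$, where $j$ is the composite
$$E_4(W)\longrightarrow E_4(W_0\oplus3L)\subset E_4(V_0).$$
In integral cohomology
\begin{equation}\label{degrees}
j^*(Ux^i)=2^{i+1}Ux^{i+1}.
\end{equation}
The source of $j$ has cells in dimensions $12,\dots,20$, and the target has cells in dimensions $14,\dots,22$. So $j$ factors through a map $E_4(W)/S^{12}\to E_3(V_0)$.

We have $Q(V_0)=8+N^2\equiv0\pmod 8$. Hence
$$E_3(V_0)\simeq S^{14}\vee\Sigma^{14}\CP^3 .$$
On the first summand, $b_3(Z)$ is $\kappa$. On the bottom cell of the second summand, it is an element of $\pi_{16}$ killed by $\eta$, and is therefore zero. So on the second summand it factors through $\Sigma^{14}(\CP^3/\CP^1)=S^{18}\vee S^{20}$. We conclude that
$$b_4(F)=\kappa\circ d+c'\circ d'+c''\circ d'',\qquad c'\in\pi_{18},\quad c''\in\pi_{20}.$$
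Here $d,d',d''$ map $E_4(W)/S^{12}$ to $S^{14},S^{18},S^{20}$. By \eqref{degrees}, their degrees on the cells of these dimensions are $2$, $8$ and $16$, up to units.

The third term vanishes, since $\pi_{20}$ has exponent $8$ at the prime $2$.

The map $d'$ factors through the top two cells $S^{18}\cup_\eta e^{20}$. Maps from this complex to $S^{18}$ are determined by their degree, which can be any even number. So $d'$ is a multiple of $4\delta$, where $\delta$ has degree $2$. The map $\eta\delta$ vanishes on $S^{18}$, so it equals $q^*z$ for some $z\in\pi_3$. Since $\pi_4=0$, we get $\eta^2\delta=0$. But $4c'$ is a multiple of $4\nu^*=\eta^2\eta^*$. Thus the second term vanishes as well.

We have $Q(W)=28+4N^2\equiv4\pmod 8$. By Lemma \ref{complex}, $d$ factors through $C$. Lemma \ref{bracket} now gives $b_4(F)=q^*(c\bar\kappa)$ at the prime $2$, with $c$ odd.

The groups $\pi_{12},\pi_{14},\pi_{16},\pi_{18}$ have no odd torsion. So the odd part of the finite group $[E_4(W),S^0]$ is generated by $q^*\beta_1^2$. This element is zero by Lemma \ref{ideal}(3), because $Q(W)\equiv2\pmod3$. Therefore $b_4(F)=q^*(c\bar\kappa+\beta_1^2)$ integrally.
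\end{proof}

\section{The remaining even dimensions}\label{sec:even}

In dimension $26$ we use the description of $BP_*BP$-comodules by formal groups, and the definition of $\beta_2$ by connecting homomorphisms \cite{Ra}. The calculation is modelled on the one behind the root invariant of $\alpha_t$ in \cite{MR}.

\begin{lemma}\label{beta}
$\beta_2\in T(9L\oplus L^3\oplus\R^6)$.
\end{lemma}
\begin{proof}
Localize at $3$, and let $Y=Y(10L\oplus L^3)$. In this proof $x$ is the coordinate on the formal group of $BP$. Atiyah duality on the skeleta of $\CP^\infty$ gives
$$BP_*Y=e\cdot BP_*((x))\big/e\cdot xBP_*[[x]] .$$
Here $e$ is the Thom class of $9L\oplus L^3$, and it represents the bottom cell. Under a change of coordinate, $e$ transforms like the Euler class $x^9[3](x)$.

Let $M=BP_*Y/3$. Modulo $3$ we have $[3](x)=v_1x^3u+v_2x^9+O(x^{27})$, with $u\in1+xBP_*[[x]]$. So the Euler class becomes invertible as a Laurent series once $v_1$ is inverted. As $v_1$ is invariant modulo $3$, the element
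$$\frac{v_1^2\,e}{x^9[3](x)}=\Big(v_1u^{-1}x^{-12}-v_2u^{-2}x^{-6}+\frac{v_2^2}{v_1}\Big)e$$
of $v_1^{-1}M$ is primitive. It is congruent to $(v_2^2/v_1)e$ modulo $M$. Hence the connecting map $\Ext^0(v_1^{-1}M/M)\to\Ext^1(M)$ kills $(v_2^2/v_1)e$. By the definition of $\beta_2$, its image in $\Ext^2(BP_*Y)$ is zero.

Complex conjugation on $\CP^\infty$ induces an involution of $Y$. It splits off a summand $Y_0$ which contains the bottom cell and has cells only in dimensions divisible by $4$. In stem $26$, the Adams--Novikov $E_2$-term of $Y_0$ is concentrated in filtrations congruent to $2$ modulo $4$. It vanishes in filtrations at least $6$, because the $E_2$-term of the sphere does so in all stems below $30$. So $\beta_2$ maps to zero in $\pi_{26}Y_0$.
\end{proof}

\begin{theorem}\label{even}
Every homotopy sphere of even dimension $10\le n\le30$ admits an effective circle action with fixed points.
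\end{theorem}
\begin{proof}
Schultz proved that every homotopy $10$-sphere has a semifree action with fixed set $S^4$ \cite{S72}. We have $\Theta_{12}=0$. Dimensions $14$ to $20$ are covered by Propositions \ref{kappa} and \ref{sixteen} and Theorem \ref{twenty}.

In dimensions $22$, $24$, $28$ and $30$ we apply Theorem \ref{thick}(2) and Lemma \ref{ideal}, with $m=4$. For $n=22,24$ the generators are multiples of $\eta$ or $\nu$, and we take $W$ trivial. For $\varepsilon\bar\kappa$ we take $W=L^2\oplus\R^{18}$. For $\beta_1^3$ we take $W=2L\oplus\R^{18}$.

For $n=26$, let $V=9L\oplus L^3\oplus2L^{3^i}\oplus\R^2$ with $i$ large. By Lemmas \ref{weights} and \ref{beta}, $\beta_2\in T(V)$. The representation $V\oplus L$ has thirteen weights, all of them odd. So in $Y(V\oplus L)$ we have
$$\Sq\,U=(1+x)^{-13}U=(1+x+x^2+\cdots)U,\qquad\Sq^2(Ux)=0 .$$
The $2$-cell and the $4$-cell therefore kill $\eta$ and an odd multiple of $\nu$. Hence $T(V)=\pi_{26}$. Proposition \ref{gap} applies, with $m=9$ and $k=8$.
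\end{proof}

\section{The case of odd dimensions}\label{sec:odd}

Now let $n=2m+k$ with $k$ odd. The orbit space has even dimension, so there is a surgery obstruction. We follow the method of Browder \cite{Br1} and Brumfiel \cite{Bru}.

\subsection{Normal invariants of the orbit space}
Let $X=D^{k+1}\times\CP^{m-1}$, so that $X/\partial X=\Sigma^{k+1}\CP^{m-1}_+$. There are two homomorphisms
$$s\colon[X/\partial X,G/O]\to L_{n-1}(\Z),\qquad c\colon[X/\partial X,G/O]\to\pi_n(G/O).$$
The first is the surgery obstruction. The second is composition with the suspension of the Hopf map $S^{2m-1}\to\CP^{m-1}$.

\begin{lemma}\label{normal}
Let $m$ be even, with $2m<n$. Suppose that the class of $\Sigma\in\Theta_n$ lies in $c(\ker s)$. Then $\Sigma$ admits an effective circle action with fixed points.
\end{lemma}
\begin{proof}
An element $f\in\ker s$ is the normal invariant of a homotopy equivalence $X'\to X$ that is a diffeomorphism on the boundary. Let $P'\to X'$ be the pullback of the Hopf bundle. Then $\Sigma'=(S^k\times D(mL))\cup P'$ is a homotopy sphere with a circle action, and its normal invariant is $c(f)$. For a suitable $f$ we have $\Sigma-\Sigma'\in bP_{n+1}$.

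By Brieskorn \cite{Bri}, the group $bP_{n+1}$ is generated by the link of $z_0^3+z_1^a+z_2^2+\dots+z_r^2$. Here $2r=n+1$, and $a=2$ or $5$ according as $r$ is odd or even. Let $\T$ act on $z_2,\dots,z_{m+1}$ through the complexification of $(m/2)L$. This action has fixed points with tangent representation $mL\oplus\R^k$. So we obtain $\Sigma$ from $\Sigma'$ by equivariant connected sums.
\end{proof}

\begin{lemma}\label{tangential}
Let $a\in I_m(0)\cap\pi_n$. Suppose that $n\equiv1\pmod4$, or that $m=4$ and $n\in\{19,23\}$. Then the class of $a$ lies in $c(\ker s)$.
\end{lemma}
\begin{proof}
By the Puppe sequence, $a$ factors stably through the Hopf map. Since $SG\simeq Q_0S^0$, we get a map $f\colon X/\partial X\to SG\to G/O$ with $c(f)=[a]$. The vector bundle underlying $f$ is trivial. So $s(f)=0$ when $n\equiv1\pmod4$, by the signature theorem.

Otherwise $s(f)$ is the Kervaire obstruction of the induced normal invariant on $M=S^{k+1}\times\CP^3$. Brumfiel--Madsen--Milgram \cite{BMM} show that it equals
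$$\Big\langle v(M)^2\sum_if^*K_{2^i-2},[M]\Big\rangle ,$$
where $v$ is the total Wu class and $K_{2^i-2}\in H^{2^i-2}(G/O;\Z/2)$. We have $v(M)=1$, and neither $18$ nor $22$ is of the form $2^i-2$. So $s(f)=0$.
\end{proof}

\subsection{Spheres that do not bound spin manifolds}
We use Sullivan's splitting of $G/O$ \cite[Chapter 5]{MM}. At the prime $2$, it gives maps $\gamma\colon BSO\to G/O$ and $e\colon G/O\to BSO$ such that $e\gamma$ is an equivalence. Moreover, the bundle underlying $\gamma(\xi)$ is $\psi^3\xi-\xi$. Related calculations appear in \cite{S75,Jo}.

\begin{lemma}\label{hitchin}
Let $m=8$ and $n=8j+1$, with $j=2$ or $3$. Then $e\colon\pi_n(G/O)\to\pi_n(BSO)=\Z/2$ is non-zero on $c(\ker s)$.
\end{lemma}
\begin{proof}
The group $\pi_n(G/O)=\coker J_n$ has exponent $2$, so we may localize at $2$. Write $\mathrm{ph}_i(\xi)\in H^{4i}$ for the components of $\mathrm{ch}(\xi\otimes\mathbb C)$. On a suspension, the $i$-th Hirzebruch class $\mathcal L_i$ equals $2^{2i}(2^{2i-1}-1)(B_{2i}/2i)\,\mathrm{ph}_i$. The number $(3^{2i}-1)B_{2i}/4i$ is a $2$-adic unit. So the signature theorem gives units $u_i$ such that
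\begin{equation}\label{signature}
s(\gamma\xi)=\sum_i2^{2i-2}u_i\,\big\langle\mathrm{ph}_i(\xi)\,\mathcal L(\CP^7),[X,\partial X]\big\rangle .
\end{equation}
Here $\mathcal L(\CP^7)=1+\frac83x^2+\frac{44}{15}x^4+\cdots$.

Let $\xi_1$ be the pullback of a generator of $\widetilde{KO}(S^{8j})$ from the top cell of $X/\partial X$. By \eqref{signature}, $s(\gamma\xi_1)$ has $2$-adic valuation $4j-2$. The Hopf map followed by the collapse onto the top cell is $\eta$. Multiplication by $\eta$ maps $\pi_{8j}(BSO)$ onto $\pi_{8j+1}(BSO)$. So $e(c(\gamma\xi_1))\ne0$.

Next, $k+1=2(4j-7)$. Let $\xi_2$ be the realification of the product of $L^2-2L$ with a generator of $\widetilde K(S^{k+1})$. Let $\iota$ generate $H^{k+1}(S^{k+1})$. Since $4j-7$ is odd,
$$\mathrm{ph}(\xi_2)=2\iota\,(\sinh2x-2\sinh x)=\iota\Big(2x^3+\frac{x^5}2+\frac{x^7}{20}\Big).$$
The three corresponding terms of \eqref{signature} have valuations $4j-3$, $4j-2$ and $4j-4$. So $s(\gamma\xi_2)$ has valuation $4j-4$.

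Thus $b=s(\gamma\xi_1)/s(\gamma\xi_2)$ lies in $4\Z_{(2)}$. The element $f=\gamma\xi_1-b\,\gamma\xi_2$ satisfies $s(f)=0$ and $c(f)=c(\gamma\xi_1)$.
\end{proof}

\begin{theorem}\label{odd}
Every homotopy sphere of odd dimension $11\le n\le29$ admits an effective circle action with fixed points.
\end{theorem}
\begin{proof}
By Lemma \ref{normal}, it suffices to find an even $m$ with $2m<n$ for which the group $c(\ker s)$ contains $\coker J_n$. We use the generators listed in Section \ref{stems}.

For $n\ne17,25$ we take $m=4$. There is nothing to prove for $n=11,27$. For $n=13,19,21,23,29$, all the generators lie in $I_4(0)$, by Lemma \ref{ideal} and Proposition \ref{sixteen}. So Lemma \ref{tangential} applies. For $n=15$, let $f$ be the pullback of $\kappa$ from the top cell of $X/\partial X$. Then $c(f)=[\eta\kappa]$, and $s(f)$ is the Kervaire invariant of $\kappa$, which is zero.

For $n=17,25$ we take $m=8$. The group $\coker J_{25}$ has order $2$, so it is covered by Lemma \ref{hitchin}. The group $\coker J_{17}$ has order $8$. The classes $\eta\eta^*$ and $\nu\kappa$ lie in $c(\ker s)$, by Lemmas \ref{ideal} and \ref{tangential}. They generate a subgroup of index $2$. The map $e$ vanishes on this subgroup, because $\pi_{16}(BSO)$ is torsion-free and $\pi_{14}(BSO)=0$. Lemma \ref{hitchin} provides an element of $c(\ker s)$ outside it.
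\end{proof}

\end{document}
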